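# Free subexponentiality by Chebyshev's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra and Maulik proved that every distribution with a regularly varying tail is free subexponential. We give a short elementary proof that treats all indices α ≥ 0 at once. It uses no analytic transform and no norm estimate for free variables. Freeness enters only through the identity τ(pq) = τ(p)τ(q). The same argument proves the principle of one large jump for pairwise asymptotically independent self-adjoint operators in any tracial von Neumann algebra.

## 1. Introduction

We prove the main theorem on free probability in Hazra's thesis [H, Theorem 4.2.2], published as [HM, Theorem 1.1].

**Theorem 1 (Hazra–Maulik).** *Let μ be a probability measure on [0,∞) whose tail $\bar F(x)=\mu(x,\infty)$ is regularly varying of index −α, where α ≥ 0. That is, $\bar F>0$ and $\bar F(cx)/\bar F(x)\to c^{-\alpha}$ as x → ∞ for every c > 0. Then μ is free subexponential: for every n ≥ 1,*

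$$\mu^{\boxplus n}(x,\infty)\sim n\,\mu(x,\infty)\qquad(x\to\infty).$$

For a distribution F on ℝ, free subexponentiality is understood in [H] as a property of F₊, which is obtained by moving the mass of (−∞,0) to 0. Theorem 1 is therefore the full statement.

### Earlier proofs

The original proof [H, §§4.3–4.6] expands the Cauchy and Voiculescu transforms of μ as far as its finite moments allow. Tauberian theorems relate the tail of μ to the remainder of the Cauchy transform. That remainder is then followed through a functional inverse and a reciprocal. There are four cases, according to α and the number of finite moments.

The simplest approach I know in the literature is Kitagawa's operator approach [K]. Its first version controls the tail of a sum of free positive operators by truncation, dimension counting, and the estimate

$$\|p+q\|\le 1+\sqrt{\tau(p)}+\sqrt{\tau(q)}\tag{1}$$

for free projections. A revised version sharpens the tail comparisons to dilations by 1+ε, treats consistently varying tails, and applies its operator inequalities to free convolution powers of arbitrary measures. I have seen only excerpts of the revision; these also use operator-norm bounds. I claim no priority for avoiding transforms, or for tail estimates that concern only free convolution.

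### What is new

We show that norm estimates are unnecessary. We keep truncation and dimension counting, and replace the spectral information about free operators by one second moment (Lemma 4). This gives a two-sided tail inequality for **arbitrary** self-adjoint operators (Theorem 2), from which Theorem 1 follows at once.

An estimate such as (1) controls the edge of a spectrum and depends on mixed moments of all orders. Our proof uses only the mixed moment τ(pq). No form of (1) is implicit in it, since it applies unchanged to classically independent variables, whose nonzero spectral projections satisfy ‖p+q‖ = 2. The classical and free theorems thus have a single proof.

The plan of truncating at δx and neglecting double exceedances comes from Feller's classical argument [F, §VIII.8]. Lemma 3 is the usual dimension count behind the min–max principle; compare [BV, §3] and [FK]. Lemma 4 plays the role of Bonferroni's inequality.

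## 2. Setting and the tail inequality

Let M be a von Neumann algebra on a Hilbert space 𝓗, with a faithful normal tracial state τ. Let X₁,…,Xₙ be self-adjoint operators affiliated with M. Their sum S is the closure of X₁+⋯+Xₙ on

$$D=\bigcap_i\operatorname{dom}X_i .$$

It is self-adjoint and affiliated with M. By definition, $\mu^{\boxplus n}$ is the law of S when the Xᵢ are free and each has law μ [BV].

We write spectral projections as events. For example, $[A>c]=\mathbf 1_{(c,\infty)}(A)$, and τ[A>c] is the mass that the law of A gives to (c,∞).

We use two textbook facts.

**The union bound.** For projections p, q ∈ M, Kaplansky's formula τ(p∨q)+τ(p∧q) = τ(p)+τ(q) holds. Hence

$$\tau(f_1\vee\dots\vee f_k)\le\tau(f_1)+\dots+\tau(f_k)\tag{2}$$

for all projections $f_1,\dots,f_k\in M$.

**The spectral theorem.** Let A be self-adjoint and let ξ ∈ dom A be a unit vector. Then ⟨Aξ,ξ⟩ is the mean of the probability measure $B\mapsto\|[A\in B]\xi\|^2$, the spectral measure of A at ξ. In particular,

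$$[A>c]\xi=0\ \Rightarrow\ \langle A\xi,\xi\rangle\le c,
\qquad
[A\le c]\xi=0\ \Rightarrow\ \langle A\xi,\xi\rangle> c.\tag{3}$$

**Theorem 2.** *Let X₁,…,Xₙ be any self-adjoint operators affiliated with M. Let x > 0, 0 < ε < 1 and δ = ε/(n+1). Put*

$$T=\sum_i\tau[X_i>x],\qquad 
E=\sum_{i\ne j}\tau\big([\,|X_i|>\delta x\,]\,[\,|X_j|>\delta x\,]\big).$$

*Then*

$$\tau[S>(1+\varepsilon)x]\le T+\frac{E}{\delta^2},
\qquad
\tau[S>(1-\varepsilon)x]\ge T-\frac{E}{\delta^2}.$$

## 3. Proofs

**Lemma 3.** *If no unit vector of D is annihilated by all of the projections $f_1,\dots,f_k\in M$, then $\sum_j\tau(f_j)\ge1$.*

*Proof.* Let K > 0. A vector annihilated by all the projections [|Xᵢ|>K] lies in D. So these projections together with the $f_j$ have trivial common kernel, and their join is 1. By (2),

$$1\le\sum_j\tau(f_j)+\sum_i\tau[\,|X_i|>K\,].$$

Let K → ∞. ∎

**Lemma 4.** *Let e₁,…,eₙ ∈ M be projections. Put $N=\sum_i e_i$, $m=\tau(N)$ and $E=\sum_{i\ne j}\tau(e_ie_j)$. For 0 < δ < 1,*

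$$\tau[N>1+\delta]\le \frac{E}{\delta^2},\qquad \tau[N>1-\delta]\ge m-\frac{E}{\delta^2}.$$

*Proof.* Let r = [N>0] = e₁∨⋯∨eₙ and d = m − τ(r). By (2), d ≥ 0. Since τ(N²) = m+E and Nr = N,

$$\tau\big((N-r)^2\big)=(m+E)-2m+\tau(r)=E-d .$$

The operator (N−r)² is the function $(t-1)^2\mathbf 1_{\{t>0\}}$ of N. Chebyshev's inequality for the law of N therefore gives

$$\tau[N>1+\delta]+\tau[0<N\le1-\delta]\le\frac{E-d}{\delta^2}.$$

This proves the first claim. It also gives

$$\tau[N>1-\delta]\ge (m-d)-\frac{E-d}{\delta^2}\ge m-\frac{E}{\delta^2}.\qquad ∎$$

**Proof of Theorem 2.** Put

$$p_i=[X_i>x],\qquad e_i=[\,|X_i|>\delta x\,],\qquad N=\sum_ie_i,\qquad m=\tau(N).$$

Since pᵢ ≤ eᵢ, each eᵢ − pᵢ is a projection.

*Upper bound.* Let ξ ∈ D be a unit vector annihilated by every pᵢ and by [N>1+δ]. The spectral measure of Xᵢ at ξ is carried by (−∞,x]. On that set,

$$t\le\delta x+x\,\mathbf 1_{\{|t|>\delta x\}}.$$

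Integrate, sum over i, and apply (3) to N:

$$\langle S\xi,\xi\rangle\le n\delta x+x\langle N\xi,\xi\rangle\le(1+\varepsilon)x .$$

By (3), ξ is not annihilated by [S ≤ (1+ε)x]. Lemma 3 now gives

$$T+\tau[N>1+\delta]+\tau[S\le(1+\varepsilon)x]\ge1 .$$

Rearranging and using Lemma 4,

$$\tau[S>(1+\varepsilon)x]\le T+\tau[N>1+\delta]\le T+E/\delta^2 .$$

*Lower bound.* Let ξ ∈ D be a unit vector annihilated by every eᵢ − pᵢ and by [N ≤ 1−δ]. The spectral measure of Xᵢ at ξ is carried by [−δx,δx] ∪ (x,∞). On that set,

$$t\ge-\delta x+x\,\mathbf 1_{\{|t|>\delta x\}}.$$

As before,

$$\langle S\xi,\xi\rangle\ge -n\delta x+x\langle N\xi,\xi\rangle>(1-\varepsilon)x .$$

By (3), ξ is not annihilated by [S > (1−ε)x]. Lemma 3 now gives

$$(m-T)+\tau[N\le1-\delta]+\tau[S>(1-\varepsilon)x]\ge1 .$$

Rearranging and using Lemma 4,

$$\tau[S>(1-\varepsilon)x]\ge T-m+\tau[N>1-\delta]\ge T-E/\delta^2 .\qquad ∎$$

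**Proof of Theorem 1.** Let X₁,…,Xₙ be free, each with law μ. If p and q are spectral projections of Xᵢ and Xⱼ with i ≠ j, the definition of freeness gives τ((p−τ(p))(q−τ(q))) = 0. That is, τ(pq) = τ(p)τ(q).

Fix ε ∈ (0,1) and let x → ∞. In Theorem 2 we have

$$T=n\bar F(x),\qquad E=n(n-1)\bar F(\delta x)^2=o(\bar F(x)),$$

because $\bar F(\delta x)/\bar F(x)\to\delta^{-\alpha}$ and $\bar F(\delta x)\to0$. Put y = (1+ε)x in the upper bound and y = (1−ε)x in the lower bound. Regular variation gives

$$n(1-\varepsilon)^{\alpha}\le\liminf_{y\to\infty}\frac{\mu^{\boxplus n}(y,\infty)}{\bar F(y)}
\le\limsup_{y\to\infty}\frac{\mu^{\boxplus n}(y,\infty)}{\bar F(y)}\le n(1+\varepsilon)^{\alpha}.$$

Let ε ↓ 0. ∎

## 4. Two complements

The proof of Theorem 1 is complete and does not depend on this section.

### Dependent summands

The argument needs neither freeness, nor positivity, nor identical laws.

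**Corollary 5.** *Let h be a positive function, regularly varying of index −α with α ≥ 0. Let X₁,…,Xₙ be self-adjoint operators affiliated with M such that, as x → ∞,*

$$\frac{\tau[X_i>x]}{h(x)}\to c_i\in[0,\infty),\qquad
\frac{\tau\big([\,|X_i|>x\,][\,|X_j|>x\,]\big)}{h(x)}\to0\quad(i\neq j).$$

*Then τ[S>x]/h(x) → c₁+⋯+cₙ.*

*Proof.* Put c = Σcᵢ and fix ε ∈ (0,1). In Theorem 2, T = (c+o(1))h(x) and E = o(h(δx)) = o(h(x)). As above, the lower and upper limits of τ[S>y]/h(y) lie between $c(1-\varepsilon)^\alpha$ and $c(1+\varepsilon)^\alpha$. Let ε ↓ 0. ∎

For commuting nonnegative variables, this is the lemma of Davis and Resnick [DR, Lemma 2.1].

For two free nonnegative variables, it gives the two-measure form of the Hazra–Maulik theorem [H, Lemma 4.4.1]: if μ has a regularly varying tail and ν(x,∞) ∼ cμ(x,∞), then (μ⊞ν)(x,∞) ∼ (1+c)μ(x,∞).

### Measures on the whole line

One may ask for the conclusion of Theorem 1 for a measure μ on ℝ itself, without passing to F₊. This goes beyond what is proved in [H]. Corollary 5 gives it whenever the right tail is regularly varying and μ(−∞,−x)² = o(μ(x,∞)).

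To allow still heavier left tails we use a norm estimate, in the spirit of [K]. Free projections p, q with traces s, t ∈ (0,½) satisfy

$$\|pq\|=\sqrt{s(1-t)}+\sqrt{t(1-s)}.\tag{4}$$

This follows from Voiculescu's computation of the law of pqp; see [VDN, §3.6].

**Proposition 6.** *If μ is any probability measure on ℝ with a regularly varying right tail, then $\mu^{\boxplus n}(x,\infty)\sim n\mu(x,\infty)$ for every n.*

*Proof.* Take the Xᵢ free with law μ, fix ε, and use the notation of the proof of Theorem 2. Since τ(eᵢ) → 0, formula (4) gives $\sum_{i\ne j}\|e_ie_j\|<\delta$ for all large x.

Define $R:\bigoplus_i e_i\mathcal H\to\mathcal H$ by R(ξ₁,…,ξₙ) = Σξᵢ. Then $\|R^*R-1\|<\delta$, so the spectrum of $N=RR^*$ lies in {0} ∪ (1−δ,1+δ).

Also R is bounded below. Hence each space $e_1\mathcal H+\dots+e_{k-1}\mathcal H$ is closed and meets $e_k\mathcal H$ only in 0. Kaplansky's formula then gives τ[N>0] = m.

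Thus τ[N>1+δ] = 0 and τ[N>1−δ] = m. Using these equalities in place of Lemma 4, the proof of Theorem 2 gives

$$\tau[S>(1+\varepsilon)x]\le n\mu(x,\infty)\le\tau[S>(1-\varepsilon)x]$$

for all large x. Conclude by regular variation, as in Theorem 1. ∎
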